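\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\topic}[1]{\smallskip\noindent\textbf{#1}}

\title{Telling the Strokes Apart:\\
The Decidability Frontier of Finite-Memory Randomised Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomised finite-memory strategy is a Mealy machine whose initialisation,
outputs and updates can each be deterministic or random. Main and Randour showed
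that Kuhn's theorem fails for such machines and determined all inclusions between
the resulting classes. This does not tell us where a \emph{given} strategy lies:
can it be implemented with finite memory, and which kind of randomness does it need?

We settle the decidability of these questions for strategies described by
weighted automata over the rationals, a format that covers all machines with
rational probabilities. In concurrent stochastic games, membership in a class is
decidable if and only if the class has deterministic updates. In particular, the
exact position of a given Mealy machine in the taxonomy is computable.

Undecidability holds already with one state and two actions. It implies that no
algorithm decides whether a stationary binary process of finite rank is a hidden
Markov process. This is a negative solution to the algorithmic form of the hidden
Markov realisation problem, which goes back to Blackwell, Koopmans and Gilbert.
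\end{abstract}

\section{Introduction}

\topic{Strategies and machines.}
In games on graphs, a strategy describes how a controller reacts to every possible
past. To run it, one needs a finite device, usually a Mealy machine. When the
strategy is randomised, the device can draw its initial memory state, its actions,
its memory updates, or any combination of the three.

\topic{Kuhn's theorem and finite memory.}
With perfect recall and unlimited memory, it does not matter when the random draws
are made~\cite{Kuhn,Aumann}. With finite memory it does~\cite{CDH,MR}. Main and
Randour~\cite{MR} name the classes of machines by three letters, D for
deterministic and R for random, referring to initialisation, outputs and updates.
They prove that these classes form the lattice of Figure~\ref{fig:lattice}.

Their separations rest on individual examples, each with its own argument. The
question behind these examples is that of \emph{membership}: given a strategy, can
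it be implemented by a machine of a given class? An algorithm for this question is
an effective Kuhn's theorem. It removes a type of randomness whenever this is
possible, and reports failure otherwise.

\topic{The realisation problem.}
To ask whether a strategy has finite memory at all, we need a finite description
that does not presuppose the answer. The natural one is linear. The probability
that a machine produces given actions is computed by a product of matrices, and we
simply allow the matrices to have negative entries. Such descriptions are what
linear minimisation of a machine returns, and they underlie predictive state
representations~\cite{LSS}.

In a one-player game with one state, a finite-memory strategy is a function of a
finite Markov chain, that is, a hidden Markov process. The problem of recognising
these processes goes back to Blackwell and Koopmans~\cite{BK} and
Gilbert~\cite{Gilbert}. Having a linear description, or \emph{finite rank}, is
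necessary~\cite{Gilbert} but not sufficient~\cite{FR,DN}. Heller~\cite{Heller}
characterised hidden Markov processes by the existence of an invariant polyhedral
cone, but this gives no way to test for such a cone. Finding conditions that can be
checked on the process is known as the \emph{realisation problem};
see the surveys~\cite{Anderson,Vidyasagar}.

\begin{figure}[tbh]
\centering
\begin{tikzpicture}[y=9mm]
\node[draw] (top) at (0,4) {DRR = RRR = RDR};
\node[draw] (ddr) at (-3,3) {DDR};
\node (rrd) at (3,3) {RRD};
\node (drd) at (3,2) {DRD (behavioural)};
\node (rdd) at (3,1) {RDD (mixed)};
\node (ddd) at (0,0) {DDD (pure)};
\draw (ddd)--(ddr)--(top)--(rrd)--(drd)--(rdd)--(ddd);
\end{tikzpicture}
\caption{The lattice of~\cite{MR}. Membership of a linear strategy is undecidable
for the boxed classes and decidable for all others.}
\label{fig:lattice}
\end{figure}

\topic{Our contributions.}
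We prove that \emph{membership is decidable exactly for the classes with
deterministic updates} (Theorem~\ref{thm:main}).

On the positive side, the main case is RRD, the finite mixtures of behavioural
finite-memory strategies. Neither the number of components nor their sizes are
known in advance. Our algorithm finds them by splitting the strategy along
eigenspaces of its matrices.

On the negative side, it is undecidable whether a linear strategy has finite
memory. This holds with one state and two actions, even if the strategy is
shift-invariant and all its probabilities are as close to $1/2$ as we wish.
Hence \emph{the hidden Markov realisation problem is undecidable}. It also follows
that the memory needed by a linear strategy has no computable bound, and that it is
undecidable whether a $\mathbb{Z}$-rational series with positive coefficients is
$\IN$-rational.

\topic{Related work.}
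Three lines of work are close to ours.

The first is realisation theory. The obstruction we use, an irrational rotation,
comes from the counterexamples in~\cite{FR,DN}. Building machines from invariant
polytopes is Heller's method~\cite{Heller}, and the constraint on eigenvalues of
stochastic matrices goes back to~\cite{DD}. What we add is a family of strategies
in which the damping of the rotation encodes an undecidable problem.

The second is undecidability for probabilistic and weighted automata. Our numerical
encoding of Post's correspondence problem is classical~\cite{Paz,BC}. It is
undecidable whether a weighted automaton defines a probability distribution at
all~\cite{DE}. That does not give our result, since every instance we produce is a
valid strategy. The decidability of $\IN$-rationality is mentioned as open by
Lopez~\cite{Lopez}, who treats commutative series of polynomial growth.

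The third is determinisation of weighted automata. Bell and Smertnig~\cite{BS}
decide whether a weighted automaton over $\IQ$ has a deterministic equivalent.
This essentially covers the class DRD, for which we claim no novelty, and we borrow
their use of finite unions of subspaces. Puch and Smertnig~\cite{PS} study finite
ambiguity when all transition matrices are invertible, an assumption that we do not
make. Finite unions of deterministic automata over groups are studied
in~\cite{DJRV}; there, the values of the components are not added. We know of no
earlier decision procedure for RRD.

\topic{Outline.}
Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:taxonomy}
the main theorem. Its two halves are proved in Sections~\ref{sec:decidable}
and~\ref{sec:undecidable}. Section~\ref{sec:hmm} treats hidden Markov processes and
rational series, and Section~\ref{sec:imperfect} treats richer games. We conclude in
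Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\topic{Games.}
A concurrent stochastic game is a tuple $\game=(S,A,B,\delta)$ with finite sets of
states $S$ and of actions $A$ and $B$. In state $s$, the two players simultaneously
choose actions $a$ and $b$ among those available to them in $s$, and the next state
is drawn from $\delta(s,a,b)$. A \emph{history} is a sequence
$s_0a_0b_0s_1\ldots s_k$ whose transitions all have positive probability. A
\emph{strategy} $\sigma$ of the first player maps each history to a distribution
over her available actions.

Two strategies are \emph{outcome-equivalent} if they induce the same distribution
over plays from every state and against every strategy of the opponent.
Equivalently, they agree on every history in which the first player only uses
actions that the first strategy plays with positive
probability~\cite[Section~2]{MR}.

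\topic{Mealy machines.}
A machine has a finite set of memory states and an initial distribution on it. In
memory state $m$ and game state $s$, it draws an action $a$ from a distribution
depending on $(m,s)$. Once the opponent's action $b$ is known, it draws its next
memory state from a distribution depending on $(m,s,a,b)$. Probabilities may be
arbitrary real numbers. A letter D in the name of a class requires the
corresponding distributions to be Dirac. We say that a strategy \emph{belongs to} a
class if it is outcome-equivalent to a machine of that class, and that it has
\emph{finite memory} if it belongs to RRR. By~\cite[Section~4]{MR}, the classes
RRR, DRR and RDR contain the same strategies.

\topic{Plans.}
Before each action, the player receives an \emph{input} from
$X=(B\cup\{\bot\})\times S$, namely the opponent's last action and the current
state. Let $\Sigma=X\times A$. A history $s_0a_0b_0s_1\ldots s_k$ corresponds to the
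word $w=((\bot,s_0),a_0)((b_0,s_1),a_1)\cdots\in\Sigma^k$ together with its last
input $x$. Pairs $(w,x)$ that arise in this way are \emph{legal}; they are
recognised by a finite automaton. We extend every strategy to illegal pairs by
letting it play a fixed default action. The \emph{plan of $\sigma$} is the function
\[
f_\sigma\big((x_1,a_1)\cdots(x_k,a_k)\big)=
\prod_{i=1}^{k}\sigma\big((x_1,a_1)\cdots(x_{i-1},a_{i-1}),x_i\big)(a_i).
\]
Two strategies are outcome-equivalent exactly when they have the same plan.

More generally, a \emph{plan} is a function $y\colon\Sigma^*\to\IR_{\geq0}$ such that
\begin{equation}\label{eq:plan}
\sum_{a\in A}y\big(w\,(x,a)\big)=y(w)\qquad\text{for all }w\in\Sigma^*,\ x\in X.
\end{equation}
The \emph{mass} of a function $y$ on $\Sigma^*$ is its value $y(\varepsilon)$ on the
empty word. A non-zero plan has positive mass, and we \emph{normalise} it by
dividing by its mass. The \emph{residual} of $y$ by $u\in\Sigma^*$ is the function
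$y\cdot u\colon w\mapsto y(uw)$. A plan is \emph{simple} if it is non-zero and its
non-zero residuals have finitely many normalisations.

\begin{lemma}\label{lem:plans}
A strategy belongs to DRD if and only if its plan is simple. It belongs to RRD if
and only if its plan is a finite sum of simple plans.
\end{lemma}
\begin{proof}
For a DRD machine, the normalised residual after $w$ is determined by the memory
state used in the last round, the last letter of $w$, and whether an illegal input
has occurred. So its plan is simple. Conversely, a simple plan is implemented by the
machine that stores the current normalised residual $z$ and the opponent's last
action $b$, and that plays $a$ in state $s$ with probability $z(((b,s),a))$.

The plan of an RRD machine is the average of the plans of the DRD machines obtained
by fixing its initial memory state. Conversely, let $f_\sigma=y_1+\dots+y_k$ with
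each $y_i$ simple. Since $y_i\leq f_\sigma$, each $y_i$ uses only available actions
along histories. Draw $i$ with probability $y_i(\varepsilon)$ and run the DRD
machine of $y_i$.
\end{proof}

\topic{Linear strategies.}
A \emph{linear representation} of $f\colon\Sigma^*\to\IR$ consists of a row vector
$\alpha$, square matrices $(M_\ell)_{\ell\in\Sigma}$ and a column vector $\eta$ with
$f(w)=\alpha M_w\eta$, where $M_w$ is the product of the matrices along $w$. A
\emph{linear strategy} is a strategy given by a linear representation of its plan
with rational entries.

Every machine with rational probabilities yields one. Take as coordinates the
triples $(m,s,a)$, together with an initial coordinate and a coordinate for illegal
inputs. On a legal letter $((b,s'),a')$, the entry from $(m,s,a)$ to $(m',s',a')$
is the probability of updating to $m'$ and then playing $a'$.

\topic{The one-state game.}
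Let $\game_{0,1}$ be the game with one state, actions $0$ and $1$, and an opponent
with a single action. Only one input is legal at any time, so we drop inputs and
take $\Sigma=\{0,1\}$. The plan of a strategy is then the law of an infinite
sequence of bits. It is \emph{shift-invariant} if $f(0w)+f(1w)=f(w)$ for all $w$.
A machine with $k$ memory states gives a non-negative representation of dimension
$k$: let $M_a(m,m')$ be the probability of playing $a$ in $m$ and updating to $m'$.

\section{An effective taxonomy of finite-memory strategies}\label{sec:taxonomy}

The \emph{membership problem} for a class takes a game and a linear strategy, and
asks whether the strategy belongs to the class. The input is always assumed to
describe a strategy; we do not ask the algorithm to check this.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Membership is decidable for DDD, RDD, DRD and RRD. When the answer is
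positive, an outcome-equivalent machine of the class, with real algebraic
probabilities, can be computed.
\item Membership is undecidable for DDR, DRR, RDR and RRR, already in $\game_{0,1}$.
\end{enumerate}
\end{theorem}

The two halves have a common explanation. A machine with deterministic updates
cannot create new uncertainty about its memory state. Its components leave a trace
in the eigenspaces of every linear representation, from which they can be
recovered. A machine with random updates can instead simulate a linear system on
the vertices of any invariant polytope, and the representation does not reveal how
many vertices are needed.

If the strategy is given as a machine, finite memory is not in question, and the
whole lattice becomes effective.

\begin{corollary}
Given a machine with rational probabilities, one can compute the set of classes to
which it belongs.
\end{corollary}
\begin{proof}
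By Theorem~\ref{thm:main}, only DDR remains. A DDR machine plays a deterministic
first action in each initial state of the game. Conversely, suppose that a machine
has this property, and take an equivalent RDR machine. Add a new initial memory
state that plays the required first action and then draws the next memory state
from its distribution after one round. The result is an equivalent DDR machine.
\end{proof}

\section{Decidable classes}\label{sec:decidable}

This section proves the first half of Theorem~\ref{thm:main}.
Section~\ref{sec:split} shows how to split a plan without losing membership in RRD.
Section~\ref{sec:explore} finds finitely many places at which to split, and
Section~\ref{sec:depth} bounds the number of successive splits.
Section~\ref{sec:algorithm} assembles the algorithm.

Let $f$ be the plan of the input strategy and let $V$ be the real vector space
spanned by its residuals. After minimising the representation~\cite[Chapter~2]{BR},
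we identify $V$ with the space $\IR^d$ of row vectors, so that
$y\cdot u=yM_u$ with $M_u$ rational. Every $y\in V$ satisfies
Equation~\eqref{eq:plan}, although it may take negative values.

Let $\cone$ be the set of $y\in V$ that are finite sums of simple plans. The
summands need not lie in $V$. For $y\in\cone$, let $N(y)$ be the least number of
summands, with $N(0)=0$. By Lemma~\ref{lem:plans}, the strategy belongs to RRD if
and only if $f\in\cone$.

Fix an integer $e\geq1$ such that $\omega^e=1$ for every root of unity $\omega$ of
degree at most $d^2$ over $\IQ$. For instance, $e=(2d^4)!$ will do.

\subsection{Splitting a plan along a word}\label{sec:split}

When a word $u$ is repeated, each simple plan eventually decays at a geometric
rate. The summands with a given rate can therefore be extracted by linear algebra,
even though we do not know them.

For $u\in\Sigma^+$ and $\rho>0$, let $P_{u,\rho}$ be the projection of $V$ onto the
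sum of the generalised eigenspaces of $M_u$ whose eigenvalues have modulus $\rho$,
along the other generalised eigenspaces. It is a computable real algebraic matrix,
and it is zero for all but finitely many $\rho$. If $y\in\im M_u^d$, then
$y=\sum_{\rho>0}yP_{u,\rho}$.

\begin{lemma}\label{lem:split}
Let $y\in\cone$ and $u\in\Sigma^+$.
\begin{enumerate}
\item We have $y\cdot u\in\cone$ and $N(y\cdot u)\leq N(y)$.
\item We have $yP_{u,\rho}\in\cone$ for all $\rho>0$, and
$\sum_{\rho>0}N(yP_{u,\rho})\leq N(y)$.
\item For all $\rho>0$, the vector $(yP_{u,\rho})\cdot u^e$ is a multiple of
$yP_{u,\rho}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A residual of a simple plan is simple or zero, which gives the first item.

Write $y=y_1+\dots+y_k$ with $k=N(y)$ and each $y_i$ simple. For each $i$, either
$y_i\cdot u^t$ is eventually zero, or its normalisations are ultimately periodic in
$t$. So there is $P\geq1$ such that, for each $i$, either $y_i\cdot u^P=0$ or
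$y_i\cdot u^{2P}=\lambda_i\,y_i\cdot u^P\neq0$ for some $\lambda_i>0$. For each
value $\lambda$ taken by the $\lambda_i$, set
\[
z_\lambda=\frac1\lambda\sum_{i:\ \lambda_i=\lambda}y_i\cdot u^P .
\]
Then $z_\lambda\cdot u^P=\lambda z_\lambda$ and
$y\cdot u^{Pt}=\sum_\lambda\lambda^tz_\lambda$ for all $t\geq1$. Inverting a
Vandermonde matrix shows that every $z_\lambda$ lies in $V$. Hence
$z_\lambda\in\cone$ and $\sum_\lambda N(z_\lambda)\leq k$.

The vector $y-\sum_\lambda z_\lambda$ is annihilated by $M_u^P$. Since the
polynomial $t^P-\lambda$ has simple roots, $z_\lambda$ is a sum of complex
eigenvectors of $M_u$ whose eigenvalues are $P$-th roots of $\lambda$. So the
$z_\lambda$ are exactly the non-zero vectors $yP_{u,\rho}$, which proves the second
item. The ratio of two eigenvalues occurring in $z_\lambda$ is a root of unity of
degree at most $d^2$. These eigenvalues thus have the same $e$-th power, which
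proves the third item.
\end{proof}

\begin{example}
Consider the following machine in $\game_{0,1}$. In its initial state it plays $1$
with probability $3/4$ and then moves to a second state with probability $2/3$. In
the second state it plays $1$ with probability $1/2$ and stays. After the first
$0$, it plays $0$ forever. Its plan satisfies $f(1^t)=2\cdot2^{-t}-4^{-t}$. The
vector $fP_{1,1/4}$ has mass $-1$, so this machine has no RRD equivalent.
\hfill$\lhd$
\end{example}

\subsection{Finding where to split}\label{sec:explore}

We say that $u\in\Sigma^+$ is a \emph{witness} for $z\in V$ if $z\in\im M_u^d$ and
$z\cdot u^e$ is not a multiple of $z$. A vector without a witness is \emph{tame}.
Both notions are invariant under non-zero scaling. By Lemma~\ref{lem:split}, a
vector of $\cone$ with witness $u$ is the sum of at least two non-zero projections
$zP_{u,\rho}$.

The next lemma says that one cannot keep finding new residuals without meeting a
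witness. We use Burnside's theorem~\cite{Burnside}: a subgroup of
$\mathrm{GL}_n(\mathbb{C})$ of finite exponent is finite. It also applies to
projective linear groups, which embed in general linear groups by their action by
conjugation on matrices.

\begin{lemma}\label{lem:tame}
Let $y\in V$. Let $Y$ be the set of vectors $y\cdot w$ such that $y\cdot w'$ is tame
for every prefix $w'$ of $w$, including $w$. Then $Y$ lies in finitely many lines.
\end{lemma}
\begin{proof}
Finite unions of subspaces are closed under intersection and satisfy the descending
chain condition. So there is a smallest such union containing $Y$. Call its maximal
subspaces \emph{components}. By minimality, for each component $W$,
\begin{equation}\label{eq:dense}
Y\cap W\text{ is not covered by finitely many proper subspaces of }W.
\end{equation}
Let $r$ be the largest dimension of a component, and suppose that $r\geq2$. Let
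$\Gamma$ be the finite graph on the components of dimension $r$ that has an edge
labelled $\ell\in\Sigma$ from $W$ to $W'$ whenever $WM_\ell=W'$. Every path of
$\Gamma$ induces a linear bijection between its endpoints.

Let $u$ label a non-empty closed path at $W$. Then $W\subseteq\im M_u^d$. By
tameness, every non-zero vector of $Y\cap W$ is an eigenvector of $M_u^e$.
By~\eqref{eq:dense}, $M_u^e$ acts on $W$ as a scalar. So the closed paths at $W$
induce a submonoid of $\mathrm{PGL}(W)$ in which every element has order dividing
$e$. This submonoid is a group, and it is finite by Burnside's theorem.

It follows that the paths of $\Gamma$ induce finitely many maps up to scalars.
Indeed, a path within a strongly connected part of $\Gamma$ becomes a closed path
when we append a fixed return path. An arbitrary path consists of boundedly many
such paths, joined by single edges.

Define a finite family of \emph{seeds} in each vertex $W'$ of $\Gamma$. It consists
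of the line $\IR y$ if $y\in W'$, and of the subspaces $WM_\ell\cap W'$, where $W$ is
any component and $WM_\ell\neq W'$. All seeds have dimension less than $r$. We claim
that every $z=y\cdot w\in Y\cap W'$, with $w$ as in the definition of $Y$, lies in
the image of a seed along a path of $\Gamma$ ending in $W'$. This is clear if $w$ is
empty. Otherwise, write $w=w'\ell$ and take a component $W$ containing $y\cdot w'$.
If $WM_\ell\neq W'$, then $z$ lies in a seed. If $WM_\ell=W'$, then this is an edge
of $\Gamma$, and we conclude by induction on the length of $w$.

So $Y\cap W'$ is covered by finitely many subspaces of dimension less than $r$,
which contradicts~\eqref{eq:dense}.
\end{proof}

We do not need to decide whether a vector is tame. It suffices to search for
witnesses and for new residuals at the same time. For a non-zero real algebraic
vector $y$, the procedure $\textsc{Explore}(y)$ runs the following stage for
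$t=1,2,\ldots$
\begin{enumerate}
\item Call a vector \emph{marked} if it has a witness of length at most $t$. Compute
the non-zero vectors $y\cdot w$ such that $|w|\leq t$ and $y\cdot w'$ is unmarked
for every proper prefix $w'$ of $w$.
\item If one of them has mass at most $0$, reject. Otherwise, let $Y_t$ be the set of
their normalisations.
\item If, for every unmarked $z\in Y_t$ and every letter $\ell$, the vector
$z\cdot\ell$ is a non-negative multiple of an element of $Y_t$, return $Y_t$ with
its marks and witnesses.
\end{enumerate}

\begin{lemma}\label{lem:explore}
The procedure $\textsc{Explore}(y)$ terminates. If $y\in\cone$, it does not reject,
and it returns a subset of $\cone$.
\end{lemma}
\begin{proof}
Let $Y$ be as in Lemma~\ref{lem:tame}, and let $Y'$ consist of $y$ and all vectors
$z\cdot\ell$ with $z\in Y$ and $\ell\in\Sigma$. Up to positive scalars, $Y'$ is
finite. For large $t$, all its non-tame elements are marked, and the vectors
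computed in the first step are, up to positive scalars, exactly the non-zero
elements of $Y'$. The procedure then rejects or returns. The second claim follows
from Lemma~\ref{lem:split}, since non-zero elements of $\cone$ have positive mass.
\end{proof}

\subsection{Bounding the number of splits}\label{sec:depth}

Each proper split decreases $N$, so a plan in $\cone$ cannot be split forever. We do
not know $N(f)$, however, and need a bound that depends only on $d$. The idea is
that a long sequence of splits contains a part that can be repeated indefinitely.
The way we locate this part follows the iteration lemma for rational
series~\cite{Reutenauer}.

A \emph{chain of $t$ splits} from $y_0$ is given by maps
\[
T_i=M_{w_i}P_{u_i,\rho_i}\quad\text{and}\quad D_i=M_{w_i}P_{u_i,\rho'_i},
\qquad\rho_i\neq\rho'_i,\quad 1\leq i\leq t,
\]
such that the vectors $y_i=y_{i-1}T_i$ satisfy $y_{i-1}D_i\neq0$ for all $i$. Thus
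$T_i$ keeps one part, and $D_i$ records that another part is discarded. By
Lemma~\ref{lem:split}, both maps send $\cone$ into itself, and
\begin{equation}\label{eq:drop}
N(zT_i)+N(zD_i)\leq N(z)\qquad\text{for all }z\in\cone.
\end{equation}
By Ramsey's theorem, we can compute $J$ such that every colouring of the pairs in
$\{0,\dots,J\}$ with $2(d+1)$ colours has a monochromatic set of size $2^d+3$.

\begin{lemma}\label{lem:depth}
No vector of $\cone$ has a chain of $J$ splits.
\end{lemma}
\begin{proof}
Suppose that $y_0\in\cone$ has one. For $i<j$, let $T_{i,j}=T_{i+1}\cdots T_j$. Call
a matrix \emph{regular} if its image and its kernel are complementary. Colour
$\{i,j\}$ by the rank of $T_{i,j}$ and by whether $T_{i,j}$ is regular. Take a
monochromatic set $i_0<\dots<i_{n+1}$ with $n=2^d+1$, and let $r$ be the common rank.

We first show that the common colour is regular. For $1\leq a\leq n$, let $I_a$ be
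the image of $T_{i_{a-1},i_a}$ and let $K_a$ be the kernel of $T_{i_a,i_{a+1}}$.
As all ranks equal $r$, the subspaces $I_a$ and $K_a$ are complementary, and for
$a<b$ the map $T_{i_a,i_b}$ has kernel $K_a$ and image $I_b$. Fix bases of these
subspaces. Let $\Delta_{a,b}$ be the determinant of the basis of $K_a$ followed by
that of $I_b$. This determinant is bilinear in the exterior products of the two
bases, so the $n\times n$ matrix $\Delta$ has rank at most $\binom dr<n$. Its
diagonal entries are non-zero, so it is not triangular. Hence $\Delta_{a,b}\neq0$
for some $a<b$, and $T_{i_a,i_b}$ is regular.

Now let $T=T_{i_0,i_2}$, $T'=T_{i_0,i_1}$, $D=D_{i_1+1}$ and $y=y_{i_0}$. The map $T$
is regular and has the same kernel as $T'$. Write $y=y'+y''$ with $y'\in\im T$ and
$y''\in\ker T$. Then
\[
yT^tT'D=y'T^tT'D\qquad\text{for all }t\geq0,
\]
and this vector is non-zero for $t=0$. Since $T$ is invertible on its image, for
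every $t_0$ the vector $y'$ is a linear combination of the $y'T^t$ with $t\geq t_0$.
Therefore $yT^tT'D\neq0$ for infinitely many $t$.

By~\eqref{eq:drop}, the sequence of natural numbers $N(yT^t)$ is non-increasing, and
it strictly decreases at each such $t$. This is impossible.
\end{proof}

\subsection{The decision procedures}\label{sec:algorithm}

The recursive procedure $\textsc{Test}(y,j)$ is as follows. A rejection anywhere
rejects the whole input.
\begin{enumerate}
\item If $j=J$, reject. Otherwise, run $\textsc{Explore}(y)$.
\item For each marked vector $z$ that is returned, with witness $u$, compute the
non-zero vectors among the $zP_{u,\rho}$. If there is only one, reject. Otherwise,
call $\textsc{Test}(zP_{u,\rho},j+1)$ on each of them.
\end{enumerate}
All computations are exact computations with real algebraic numbers. The recursion
has bounded depth and finite branching, so it terminates by
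Lemma~\ref{lem:explore}.

\begin{theorem}\label{thm:rrd}
The call $\textsc{Test}(f,0)$ ends without rejection if and only if the strategy
belongs to RRD. In that case, an equivalent RRD machine can be computed.
\end{theorem}
\begin{proof}
Suppose that $f\in\cone$. By Lemmas~\ref{lem:split} and~\ref{lem:explore}, every
vector passed to \textsc{Test} or returned by \textsc{Explore} is in $\cone$, and
\textsc{Explore} never rejects. A marked vector has at least two non-zero
projections, by the third item of Lemma~\ref{lem:split}. A call with $j=J$ would
give a chain of $J$ splits from $f$, which Lemma~\ref{lem:depth} excludes. So there
is no rejection.

Conversely, suppose that there is no rejection. We show, starting from the deepest
calls, that the argument $y$ of each call can be written effectively as a finite sum
of simple plans. We may assume that $y$ is normalised. Let $Y$ be the set returned
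by $\textsc{Explore}(y)$. Each marked $z\in Y$ is the sum of its projections. By
induction, it is a convex combination of simple plans of mass $1$.

Independently for each marked $z$, draw one of these plans $\chi(z)$ according to
its coefficient. There are finitely many outcomes $\chi$. For each of them, define
$y_\chi(w)$ by reading $w$ from $y$ through the set $Y$. If no marked vector is
reached, let $y_\chi(w)=y(w)$. Otherwise, write $w=w'w''$, where $w'$ is the
shortest prefix that reaches a marked vector $z$, and let
\[
y_\chi(w)=y(w')\,\chi(z)(w'').
\]
The function $y_\chi$ is non-negative, because all steps within $Y$ have
non-negative factors. It satisfies Equation~\eqref{eq:plan}, because $y$ and the
$\chi(z)$ do. It is simple, because each of its normalised residuals is determined
by an unmarked element of $Y$ or is a normalised residual of some $\chi(z)$.
Finally, the expectation of $y_\chi$ is $y$.

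Applying this to $f$ and using Lemma~\ref{lem:plans} gives the machine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first item]
The class RRD is covered by Theorem~\ref{thm:rrd}. For the others, run
$\textsc{Explore}(f)$, which does not reject since $f$ is a plan. If it returns a
marked vector $z$, then $f$ is not simple. Indeed, otherwise $N(z)=1$, so $z$ would
have only one non-zero projection along its witness, contradicting the third item of
Lemma~\ref{lem:split}. The strategy then belongs to none of DRD, RDD and DDD,
because the last two classes are included in DRD~\cite[Section~4]{MR}.

If no vector is marked, the returned set $Y$ is the set of normalised residuals of
$f$, and it gives a DRD machine. The strategy belongs to DDD exactly when all the
probabilities $z(\ell)$, for $z\in Y$ and $\ell\in\Sigma$, are $0$ or $1$.

For RDD, consider the graph on $Y$ formed by the transitions of positive
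probability. If a transition of probability less than $1$ lies on a cycle, then $f$
takes infinitely many values. This is impossible for an RDD machine, whose plan
takes only sums of initial probabilities as values. Otherwise, each pair
$(z,x)\in Y\times X$ at which the action is random is met at most once along a play.
Drawing the actions for all these pairs independently at the start gives an
equivalent RDD machine.
\end{proof}

\section{Undecidable classes}\label{sec:undecidable}

We now prove the second half of Theorem~\ref{thm:main}. Our strategies play fair
bits most of the time, and occasionally a slightly biased bit. The bias is read off
a point of the plane that is repeatedly rotated by an irrational angle and shrunk.
If every step shrinks the point by a definite amount, a machine can track it on
average with the vertices of a polygon. If the shrinking can be arbitrarily weak, no
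polygon is fine enough.

We reduce from the \emph{infinite Post correspondence problem}. An instance consists
of pairs $(g_1,h_1),\dots,(g_n,h_n)$ of non-empty words over $\{1,2\}$. A
\emph{solution} is an infinite sequence $j_1j_2\ldots$ with
$g_{j_1}g_{j_2}\cdots=h_{j_1}h_{j_2}\cdots$. The existence of a solution is
undecidable~\cite{Ruohonen}, and is $\Pi^0_1$-complete~\cite{Finkel}. We fix an
instance and a rational number $\kappa\in(0,1)$.

\subsection{From pairs of words to a strategy}

For $w=j_1\ldots j_t\in\{1,\dots,n\}^*$, define two numbers by their decimal
expansions, and a damping factor:
\[
\xi(w)=0.g_{j_t}\cdots g_{j_1}3,\qquad
\zeta(w)=0.h_{j_t}\cdots h_{j_1}4,\qquad
p(w)=1-(\xi(w)-\zeta(w))^2 .
\]
We have $3/4\leq p(w)<1$.

\begin{lemma}\label{lem:pcp}
The instance has a solution if and only if $\sup_wp(w)=1$.
\end{lemma}
\begin{proof}
Because of their final digits, neither digit string is a prefix of the other. If
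they first differ at position $k$, then
$10^{-k}/2\leq|\xi(w)-\zeta(w)|\leq10^{1-k}$. So $\sup p=1$ if and only if their
common prefixes can be arbitrarily long. A solution provides such prefixes.
Conversely, such prefixes provide arbitrarily long sequences of indices along which
one of the two concatenations is a prefix of the other. K\"onig's lemma then gives a
solution.
\end{proof}

Appending a letter $j$ changes the two numbers affinely:
\[
\xi(wj)=0.g_j+10^{-|g_j|}\xi(w),\qquad\zeta(wj)=0.h_j+10^{-|h_j|}\zeta(w).
\]
So the point $m(w)=(\xi,\zeta,\xi^2,\xi\zeta,\zeta^2)(w)\in\IQ^5$ satisfies
$m(wj)=F_j(m(w))$ for a rational affine map $F_j$. In each coordinate of $F_j$, the
absolute values of the non-constant coefficients sum to less than $1/2$. Thus $F_j$
contracts the maximum norm by a factor of at least two. Moreover, $p(w)$ is an
affine function of $m(w)$, which we also denote by $p$.

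Let $R$ be the rotation of the plane by the angle $\theta$ with
$e^{i\theta}=(3+4i)/5$. This number is not an algebraic integer, so it is not a root
of unity. For a word $v=w_1\#w_2\#\cdots w_t\#w'$, where $t\geq0$ and the $w_i$ and
$w'$ are words over $\{1,\dots,n\}$, define
\[
z(v)=p(w_1)\cdots p(w_t)\,(1,0)R^t,\qquad
q(v)=p(w_1)\cdots p(w_t)\cos(t\theta).
\]
So $q(v)$ is the first coordinate of $z(v)$.

\topic{The strategy.}
Encode $\#$ by the \emph{code word} $1$, and each $j\in\{1,\dots,n\}$ by $0^j1$. Call
$0^{n+1}0$ and $0^{n+1}1$ \emph{queries}. Every infinite sequence of bits factors
uniquely into code words and queries. A \emph{block} is a sequence of code words
followed by one query.

Our strategy in $\game_{0,1}$ plays every bit uniformly, except the last bit of a
query. This bit is $1$ with probability $(1+\kappa q(v))/2$, where $v$ is the word
encoded in the current block. Let $f$ be its plan. Successive blocks are independent
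and identically distributed, and their lengths have an exponential tail.

Let $U$ be the set of proper prefixes of blocks, and let $L=\sum_{u\in U}f(u)$ be the
expected length of a block. We also consider the plan
\[
\nu(w)=\frac1L\sum_{u\in U}f(uw).
\]

\begin{lemma}\label{lem:linear}
Rational linear representations of $f$ and $\nu$ can be computed. The plan $\nu$ is
shift-invariant, and its strategy gives each action a probability in
$[(1-\kappa)/2,(1+\kappa)/2]$ after every history. Moreover, $f$ has finite memory
if and only if $\nu$ does.
\end{lemma}
\begin{proof}
With $v=w_1\#\cdots w_t\#w'$, associate the vector
$\phi(v)=\big(1,\ z(v)\otimes(1,m(w'))\big)\in\IQ^{13}$. Appending $j$ acts linearly
on $\phi(v)$. So does appending $\#$, which produces
$\big(1,\ p(w')z(v)R\otimes(1,m(\varepsilon))\big)$. The number $q(v)$ is one of the
coordinates of $\phi(v)$.

Take $n+2$ copies of $\IQ^{13}$, indexed by the number $i\in\{0,\dots,n+1\}$ of
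zeros read in the unfinished code word or query. Represent a sequence of bits $w$ by
the vector $f(w)\phi(v)$ in copy $i$, where $v$ is the word decoded so far in the
current block. A fair bit acts linearly on this vector. The last bit of a query
produces $\frac12\big(f(w)\pm\kappa f(w)q(v)\big)\phi(\varepsilon)$ in copy $0$,
which is linear too. Summing the first coordinates of the copies gives $f(w)$. This
defines a rational representation $(\alpha,M_0,M_1,\eta)$ of $f$.

Let $M'$ be $M_0+M_1$ with the rows of copy $n+1$ set to zero. Then $\alpha M'^t$ is
the sum of the $\alpha M_u$ over the $u\in U$ of length $t$. It tends to zero
exponentially, as the vectors $\phi(v)$ are bounded. So $\sum_t\alpha M'^tx^t$ is a
computable vector of rational functions of $x$ without a pole at $1$. Its value at
$1$ is a rational vector of mass $L$. Dividing it by $L$ gives an initial vector for
$\nu$.

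The one-bit extensions of the words of $U$ are the non-empty words of $U$ and the
blocks. For a block $\beta$ we have $f(\beta w)=f(\beta)f(w)$, and the numbers
$f(\beta)$ sum to $1$. Hence $\nu(0w)+\nu(1w)=\nu(w)$. Each conditional probability
of $\nu$ is an average of conditional probabilities of $f$, which gives the stated
interval.

A machine for $f$ yields one for $\nu$ by a change of initial distribution, since
$\nu$ is a mixture of normalised residuals of $f$. Conversely, the word
$r=10^{n+1}1$ ends a block whatever precedes it. So $\nu(rw)=\nu(r)f(w)$ with
$\nu(r)>0$, and a machine for $\nu$ yields one for $f$ in the same way.
\end{proof}

\subsection{Without a solution, finite memory suffices}

The machine replaces the points $m(w')$ and $z(v)$ by random vertices of polytopes
with the same expectations.

\begin{lemma}\label{lem:yes}
If $\sup p<1$, then $f$ is the plan of a machine with rational probabilities.
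\end{lemma}
\begin{proof}
Let $K$ be the closed convex hull of the points $m(w)$, and let $K_\gamma$ be its
closed $\gamma$-neighbourhood in the maximum norm. We have $F_j(K)\subseteq K$, hence
$F_j(K_\gamma)\subseteq K_{\gamma/2}$. On $K$, the function $p$ takes values in
$[3/4,\sup p]$. Choose $\gamma>0$ and a rational $c<1$ such that $0\leq p\leq c$ on
$K_\gamma$.

Choose a polytope $Q$ with rational vertices and
$K_{\gamma/2}\subseteq Q\subseteq K_\gamma$. Then $F_j(Q)\subseteq Q$ for all $j$.
Choose also a polygon $Z$ whose vertices are rational points of the unit circle,
including $(1,0)$, and which contains the disc of radius $c$ centred at the origin.
To \emph{round} a rational point of $Q$ or $Z$ is to draw a vertex whose expectation
is that point. This can be done with rational probabilities.

The machine stores the counter of zeros, a vertex $\hat m$ of $Q$, and a point
$\hat z$ that is either the origin or a vertex of $Z$. It behaves as follows.
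\begin{itemize}
\item At the start of a block, $\hat m$ is a rounding of $m(\varepsilon)$ and
$\hat z=(1,0)$.
\item After the code word of $j$, it replaces $\hat m$ by a rounding of $F_j(\hat m)$.
\item After the code word of $\#$, it replaces $\hat z$ by a rounding of $c\hat zR$
with probability $p(\hat m)/c$, and by the origin otherwise. It then replaces
$\hat m$ by a fresh rounding of $m(\varepsilon)$.
\item It plays fair bits, except that the last bit of a query is $1$ with
probability $(1+\kappa\hat z_1)/2$.
\end{itemize}
Within a block, the bits before the last one are fair whatever the memory state, so
conditioning on them does not bias the memory updates. After the encoding of
$v=w_1\#\cdots w_t\#w'$, the variables $\hat m$ and $\hat z$ are independent, because
$\hat m$ depends only on draws made since its last reset. By induction, their
expectations are $m(w')$ and $z(v)$. Indeed, the maps $F_j$ and $p$ are affine, and
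after a further $\#$ the expectation of $\hat z$ becomes
\[
\frac{p(w')}{c}\cdot c\,z(v)R=z(v\#).
\]
So the last bit of the query is $1$ with probability $(1+\kappa q(v))/2$, as
required.
\end{proof}

\subsection{With a solution, finite memory does not suffice}

We use two standard consequences of the Perron--Frobenius theorem. An irreducible
non-negative matrix of spectral radius $\rho>0$ is similar to $\rho$ times a
stochastic matrix. An eigenvalue of modulus $1$ of a substochastic matrix is a root
of unity.

\begin{lemma}\label{lem:no}
If $\sup p=1$, then $f$ has no linear representation with non-negative real entries.
In particular, it does not have finite memory.
\end{lemma}
\begin{proof}
Suppose that $(\alpha,M_0,M_1,\eta)$ is such a representation, of dimension $k$. Let
$\Theta$ be the set of eigenvalues of substochastic $k\times k$ matrices. It is
compact, and it does not contain $e^{i\theta}$.

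Fix $w\in\{1,\dots,n\}^*$ and let $u$ be the encoding of $w\#$. Put $H=2^{|u|}M_u$
and $\beta=2^{n+2}M_{0^{n+1}1}\eta$. Evaluating $f$ on the block $u^t0^{n+1}1$ gives
\begin{equation}\label{eq:rotation}
\alpha H^t\beta=1+\kappa\,p(w)^t\cos(t\theta)\qquad\text{for all }t\geq0.
\end{equation}
In the graph of $H$, delete every index that does not lie on a path from the support
of $\alpha$ to the support of $\beta$. This preserves~\eqref{eq:rotation}. For the
remaining indices $i$ and $j$, non-negativity gives constants $C$ and $s$ with
$(H^t)_{ij}\leq C\,\alpha H^{t+s}\beta\leq2C$ for all $t$. So the remaining matrix
has spectral radius at most $1$.

By the Cayley--Hamilton theorem, its characteristic polynomial annihilates the
sequence~\eqref{eq:rotation}. That sequence is a combination, with non-zero
coefficients, of three geometric sequences with the distinct ratios $1$ and
$p(w)e^{\pm i\theta}$. Hence $p(w)e^{i\theta}$ is an eigenvalue of the matrix, and
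so of one of its irreducible diagonal blocks. This block is similar to a
substochastic matrix, which we can pad with zeros. Therefore
$p(w)e^{i\theta}\in\Theta$.

This holds for every $w$. As $\Theta$ is closed and $\sup p=1$, we get
$e^{i\theta}\in\Theta$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:undecidable}
Fix a rational $\kappa\in(0,1)$. It is undecidable whether a linear strategy of
$\game_{0,1}$ has finite memory, even if its plan is shift-invariant and all its
action probabilities lie in $[(1-\kappa)/2,(1+\kappa)/2]$. More precisely, the
problem is $\Sigma^0_1$-complete.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:pcp} to~\ref{lem:no}, the plan $\nu$ has finite memory if and only
if the instance has no solution. This gives hardness.

Two representations of dimensions $d$ and $k$ define the same function as soon as
they agree on the words of length less than $d+k$~\cite[Chapter~2]{BR}. So, for each
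$k$, the existence of an equivalent machine with $k$ memory states is a first-order
sentence over the reals, which is decidable. Trying all $k$ shows that the problem
is semi-decidable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second item]
Theorem~\ref{thm:undecidable} covers RRR, DRR and RDR. For DDR, consider the linear
strategy that first plays $1$ and then follows $\nu$. If it belongs to DDR, then its
residual $\nu$ has finite memory. Conversely, if $\nu$ has finite memory, take an RDR
machine for it. Add an initial memory state that plays $1$ and then draws the
initial memory state of that machine. The result is a DDR machine.
\end{proof}

\section{Extension: hidden Markov processes and rational series}\label{sec:hmm}

\topic{The realisation problem.}
A stationary process is \emph{hidden Markov} if it has the law of a function of a
stationary finite Markov chain.

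\begin{theorem}\label{thm:hmm}
No algorithm decides, given a rational linear representation of a stationary binary
process, whether the process is hidden Markov. Moreover, among the processes that
are, the least number of hidden states is not bounded by any computable function of
the size of the representation.
\end{theorem}
\begin{proof}
A function of a finite Markov chain is the output of an RDR machine. Conversely,
suppose that a machine has a shift-invariant plan. Replacing its initial
distribution $\alpha$ by $\alpha(M_0+M_1)^t$ does not change the plan. Neither does
taking the Ces\`aro limit of these distributions, which is invariant. The pairs of a
memory state and an action then form a stationary Markov chain. So the first claim
is Theorem~\ref{thm:undecidable}. A computable bound would let us stop the search
over $k$ in the proof of that theorem, which gives the second claim.
\end{proof}

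\topic{Comparing strategies by performance.}
Outcome-equivalence is demanding, and one might hope that a weaker comparison
restores decidability. Our instances leave little room for this. Let $\Omega_\nu$ be
the objective consisting of the plays in which every finite word $w$ occurs with
limiting frequency $\nu(w)$.

\begin{theorem}
The strategy $\nu$ satisfies $\Omega_\nu$ almost surely. If $\nu$ does not have
finite memory, every finite-memory strategy satisfies $\Omega_\nu$ with probability
zero. In particular, it is undecidable whether a linear strategy is equivalent to a
machine or is at total variation distance $1$ from every machine.
\end{theorem}
\begin{proof}
Under $\nu$, the blocks after the first one are independent and distributed as under
$f$. The expected number of occurrences of $w$ that start in such a block is
$L\nu(w)$, and this number of occurrences depends on boundedly many consecutive
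blocks. The strong law of large numbers gives the first claim.

Under a machine, the pairs of a memory state and an action form a finite Markov
chain, which almost surely enters a bottom strongly connected component. The word
frequencies then converge almost surely to the law of the stationary process of that
component. This law has finite memory, so it differs from $\nu$.
\end{proof}

\topic{Rational series.}
For a semiring $\mathbb{K}$, a function on words is \emph{$\mathbb{K}$-rational} if it
has a linear representation with entries in $\mathbb{K}$. A theorem of Fliess states
that a $\IQ_{\geq0}$-rational function with values in $\IN$ is
$\IN$-rational~\cite[Chapter~7]{BR}.

\begin{theorem}
It is undecidable whether a $\mathbb{Z}$-rational function on $\{0,1\}^*$, all of whose
values are positive, is $\IN$-rational.
\end{theorem}
\begin{proof}
Clearing denominators, we compute positive integers $C$ and $C'$ and an integer
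representation of $w\mapsto C'C^{|w|}f(w)$. If the instance has no solution, this
function is $\IQ_{\geq0}$-rational by Lemma~\ref{lem:yes}, hence $\IN$-rational.
Otherwise, it has no non-negative representation by Lemma~\ref{lem:no}.
\end{proof}

\section{Extension: multiplayer games and imperfect information}\label{sec:imperfect}

The lattice of Figure~\ref{fig:lattice} also holds with more than two players, and
in games of imperfect information in which the player sees her own
actions~\cite[Sections~6 and~7]{MR}. In the latter setting, strategies and machines
read observations of the states and of the opponents' actions. Linear strategies are
defined over these observations.

\begin{theorem}
Theorem~\ref{thm:main} holds in multiplayer games and in games of imperfect
information with perfect recall.
\end{theorem}
\begin{proof}
Both settings contain $\game_{0,1}$, which gives undecidability. For decidability,
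let an input consist of what the player observes of the opponents' last actions and
of the current state. A pair $(w,x)$ is legal if it is the observation of some
history. Legal pairs are recognised by a finite automaton, by the subset
construction. Lemma~\ref{lem:plans} remains valid: in its proof, add the state of this
automaton to the data that determine a residual. Section~\ref{sec:decidable} uses
nothing else about the game.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Among the three ways of randomising a Mealy machine, random updates mark the limit
of what can be decided. Without them, one can compute whether a linear strategy has
an implementation and construct one. With them, the question is as hard as the
halting problem. The same holds for recognising hidden Markov processes, so
Heller's criterion cannot be replaced by any algorithmic test.

Two questions remain. First, our procedure for RRD comes with no complexity bound,
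since the termination of its exploration rests on a finiteness argument. The exact
complexity is open, even when the input is a machine. Second, our results assume
that the player sees her own actions. Without that assumption the lattice is
different~\cite[Section~7]{MR}, and we have not settled membership there.

\begin{thebibliography}{99}
\small
\bibitem{Kuhn} H.~W. Kuhn, Extensive games and the problem of information, in:
Contributions to the Theory of Games II, Princeton University Press, 1953.
\bibitem{Aumann} R.~J. Aumann, Mixed and behavior strategies in infinite extensive
games, in: Advances in Game Theory, Princeton University Press, 1964.
\bibitem{CDH} J.~Cristau, C.~David, F.~Horn, How do we remember the past in
randomised strategies?, in: GandALF 2010, EPTCS 25.
\bibitem{MR} J.~C.~A. Main, M.~Randour, Different strokes in randomised strategies:
Revisiting Kuhn's theorem under finite-memory assumptions, Information and
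Computation 301 (2024). Conference version in CONCUR 2022.
\bibitem{LSS} M.~L. Littman, R.~S. Sutton, S.~Singh, Predictive representations of
state, in: NIPS 2001.
\bibitem{BK} D.~Blackwell, L.~Koopmans, On the identifiability problem for functions
of finite Markov chains, Annals of Mathematical Statistics 28 (1957).
\bibitem{Gilbert} E.~J. Gilbert, On the identifiability problem for functions of
finite Markov chains, Annals of Mathematical Statistics 30 (1959).
\bibitem{FR} M.~Fox, H.~Rubin, Functions of processes with Markovian states, Annals
of Mathematical Statistics 39 (1968).
\bibitem{DN} S.~W. Dharmadhikari, M.~G. Nadkarni, Some regular and non-regular
functions of finite Markov chains, Annals of Mathematical Statistics 41 (1970).
\bibitem{Heller} A.~Heller, On stochastic processes derived from Markov chains,
Annals of Mathematical Statistics 36 (1965).
\bibitem{Anderson} B.~D.~O. Anderson, The realization problem for hidden Markov
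models, Mathematics of Control, Signals, and Systems 12 (1999).
\bibitem{Vidyasagar} M.~Vidyasagar, The complete realization problem for hidden
Markov models: a survey and some new results, Mathematics of Control, Signals, and
Systems 23 (2011).
\bibitem{DD} N.~Dmitriev, E.~Dynkin, On characteristic roots of stochastic matrices,
Izvestiya Akademii Nauk SSSR, Seriya Matematicheskaya 10 (1946).
\bibitem{Paz} A.~Paz, Introduction to Probabilistic Automata, Academic Press, 1971.
\bibitem{BC} V.~D. Blondel, V.~Canterini, Undecidable problems for probabilistic
automata of fixed dimension, Theory of Computing Systems 36 (2003).
\bibitem{DE} F.~Denis, Y.~Esposito, On rational stochastic languages, Fundamenta
Informaticae 86 (2008).
\bibitem{Lopez} A.~Lopez, Commutative $\IN$-rational series of polynomial growth,
in: STACS 2025.
\bibitem{BS} J.~P. Bell, D.~Smertnig, Computing the linear hull: Deciding
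Deterministic? and Unambiguous? for weighted automata over fields, in: LICS 2023.
\bibitem{PS} A.~Puch, D.~Smertnig, Factoring through monomial representations:
arithmetic characterizations and ambiguity of weighted automata, preprint, 2024.
\bibitem{DJRV} L.~Daviaud, I.~Jecker, P.-A. Reynier, D.~Villevalois, Degree of
sequentiality of weighted automata, in: FoSSaCS 2017.
\bibitem{BR} J.~Berstel, C.~Reutenauer, Noncommutative Rational Series with
Applications, Cambridge University Press, 2011.
\bibitem{Burnside} W.~Burnside, On criteria for the finiteness of the order of a
group of linear substitutions, Proceedings of the London Mathematical Society (2) 3
(1905).
\bibitem{Reutenauer} C.~Reutenauer, An Ogden-like iteration lemma for rational power
series, Acta Informatica 13 (1980).
\bibitem{Ruohonen} K.~Ruohonen, Reversible machines and Post's correspondence problem
for biprefix morphisms, Elektronische Informationsverarbeitung und Kybernetik 21
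(1985).
\bibitem{Finkel} O.~Finkel, The exact complexity of the infinite Post Correspondence
Problem, Information Processing Letters 115 (2015).
\end{thebibliography}

\end{document}
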